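\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6.2in, 9in}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of a Harnack inequality]{A short proof of the Harnack inequality for noncompact convex hypersurface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lynch's differential Harnack inequality for complete, weakly convex hypersurfaces moving by a one-homogeneous, inverse-concave function of their principal curvatures. We apply the scalar maximum principle to the distance from a remote exterior point to the hypersurface at a later time. Second derivatives of the speed function never appear. As a result, the uniform inverse-concavity and the gradient estimates assumed by Lynch can be dropped.
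\end{abstract}

\maketitle

\section{Introduction}

Since the work of Li and Yau on the heat equation \cite{LY}, differential Harnack inequalities have been a basic tool in the study of parabolic equations. For convex hypersurfaces, such inequalities were proven by Hamilton for the mean curvature flow \cite{Ham}, by Chow for flows by powers of the Gauss curvature \cite{Chow}, and by Andrews for a wide class of fully nonlinear flows \cite{And94}. The last two results concern compact solutions, whereas singularity models are frequently noncompact.

Lynch \cite{Lyn} obtained the inequality for noncompact solutions when the speed is one-homogeneous and inverse-concave, and this was used to classify ancient solutions in \cite{CLV}. His proof follows Hamilton's in computing the evolution of the Harnack quadratic. To control the resulting terms at infinity he assumes a uniform version of inverse-concavity, together with scaling-invariant bounds for two derivatives of the curvature.

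In this paper we prove Lynch's theorem without that computation and without those hypotheses. We estimate a finite difference in time, and differentiate only at the very end. This finite difference is smooth and bounded, even where the curvature degenerates, so noncompactness causes little trouble.

\subsection{Main results} Let $\Gamma \subset \mathbb{R}^n$ be an open, convex, symmetric cone containing $\mathbb{R}^n_+ = (0,\infty)^n$. Throughout, $\gamma : \Gamma \to (0,\infty)$ is smooth, symmetric, increasing in each argument and homogeneous of degree one, and $\dot\gamma^i = \partial\gamma/\partial\lambda_i$. We also regard $\gamma$ as a smooth function of symmetric matrices with eigenvalues in $\Gamma$. As in \cite{Lyn}, it is called \emph{inverse-concave} if $S \mapsto \gamma(S^{-1})$ is convex on positive-definite matrices. Convex speeds have this property.

We study smooth families of immersions $F(\cdot,t) : M^n \to \mathbb{R}^{n+1}$ such that
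\begin{equation}\label{flow}
\partial_t F = -G\nu, \qquad G = \gamma(\lambda).
\end{equation}
Here $\nu$ is the unit normal, and $\lambda_1 \leq \dots \leq \lambda_n$ are the eigenvalues of the Weingarten map $A = D\nu$. Their sum is denoted $H$. A solution is complete if each induced metric $g(t)$ is complete. We do not assume that the immersions are injective or proper.

\begin{theorem}\label{main}
Let $\gamma$ be inverse-concave, and let $F : M\times[0,T] \to \mathbb{R}^{n+1}$ be a complete solution of \eqref{flow} with $A \geq 0$ and
\begin{equation}\label{bounds}
\sup_{M\times[0,T]} \Big(|A| + \sum_i \dot\gamma^i(\lambda)\Big) < \infty.
\end{equation}
Then for all $(x,t) \in M\times(0,T]$ and $V \in T_xM$,
\begin{equation}\label{harnack}
\partial_t G + 2\langle \nabla G, V\rangle + A(V,V) + \frac{G}{2t} \geq 0.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{Lyn}, including its clause on convex speeds. Indeed, among the hypotheses there are $C^{-1} \leq \dot\gamma^i \leq C$ and $\sup G < \infty$. These two alone give \eqref{bounds}, since $|A| \leq H \leq C\sum_i \dot\gamma^i\lambda_i = CG$.

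For ancient solutions we deduce the following form of \cite[Theorem~1.2]{Lyn}, in which noncollapsing is not required and $\gamma$ need not be convex, concave or strictly inverse-concave.

\begin{corollary}\label{ancient}
Let $\gamma$ be inverse-concave, let $1 \leq k \leq n$, and suppose $\Gamma$ contains each point of $[0,\infty)^n$ having fewer than $k$ zero entries. Let $F : M\times(-\infty,0] \to \mathbb{R}^{n+1}$ be a complete solution of \eqref{flow} with $A \geq 0$. Assume that on each compact time interval $G$ is bounded and $(\lambda_1 + \dots + \lambda_k)/H$ has a positive lower bound. Then for every tangent vector $V$,
\[\partial_t G + 2\langle \nabla G, V\rangle + A(V,V) \geq 0.\]
\end{corollary}

\subsection{Examples} The inverse-concave speeds
\[\bigg(\sum_{i_1<\dots<i_k}\frac{1}{\lambda_{i_1} + \dots + \lambda_{i_k}}\bigg)^{-1} \qquad\text{and}\qquad \frac{\sigma_k}{\sigma_{k-1}}\]
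considered in \cite{Lyn} satisfy $\sum_i\dot\gamma^i \leq k$ and $\sum_i\dot\gamma^i \leq n-k+1$ respectively when $A \geq 0$. For these flows, Theorem~\ref{main} therefore covers every complete solution with $A \geq 0$ and $|A|$ bounded. No pinching is needed.

\subsection{The method and its antecedents} Suppose for the moment that $M_t = F(M,t)$ bounds a convex set. Fix $a > 1$. The point $F(x,t) + \rho\nu(x,t)$ lies at distance $\rho$ from $M_t$. Write $\rho + u$ for its distance from $M_{a^2t}$. We show that
\begin{equation}\label{finite}
u \geq 2(a-1)tG.
\end{equation}
The reason is that, for large $\rho$, the difference of the two sides is almost a supersolution of the linearised flow, and it vanishes at $t = 0$. Expanding \eqref{finite} to second order at $a = 1$ gives \eqref{harnack}.

As $\rho \to \infty$, \eqref{finite} expresses concavity of the support function in the variable $\sqrt t$, which is a form of Andrews' estimate \cite{And94}. It is well known that Harnack inequalities are convexity statements in spacetime \cite{CC, HT}. The closest proof of this kind is that of Bourni and Langford \cite{BL}, who treat compact solutions with inverse-concave speed by applying a concavity maximum principle to the arrival time. For the mean curvature flow that idea goes back to Trudinger and to Evans and Spruck, as explained in \cite{BL}. Noncompact convex mean curvature flows, even with unbounded curvature, can be reached by compact approximation and a uniqueness theorem \cite{DS, BLL}.

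The idea that touching balls yield supersolutions of the linearised flow comes from the noncollapsing estimates of Andrews, Langford and McCoy \cite{ALM}. Andrews and Langford \cite{AL} showed that inverse-concavity suffices for this in the case of exterior balls. Our main computation is modelled on theirs, with the two points of contact placed at the different times $t$ and $a^2t$.

\section{Two properties of the speed}

We write $\dot\gamma^{ij}$ for the derivative of $\gamma$ with respect to matrix entries. At a diagonal matrix it is diagonal, with entries $\dot\gamma^i \geq 0$. Inverse-concavity is used only through the next lemma (cf.\ \cite[Section~2]{AL}).

\begin{lemma}\label{tangent}
Let $\gamma$ be inverse-concave and let $A = \operatorname{diag}(\lambda) \geq 0$, where $\lambda \in \Gamma$. For every positive-definite $B$ and every $a > 0$,
\[\sum_i \dot\gamma^i(\lambda)\lambda_i^2\,(B^{-1})_{ii} \geq 2a\gamma(A) - a^2\gamma(B).\]
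\end{lemma}
\begin{proof}
By continuity we may assume $A > 0$. The convex function $S \mapsto \gamma(S^{-1})$ lies above its tangent plane at $A^{-1}$. Evaluating at $S = (aB)^{-1}$ gives
\[a\gamma(B) \geq \gamma(A) - \sum_i \dot\gamma^i(\lambda)\lambda_i^2\big(a^{-1}(B^{-1})_{ii} - \lambda_i^{-1}\big).\]
Now use $\sum_i\dot\gamma^i\lambda_i = \gamma$ and multiply by $a$.
\end{proof}

The curvatures of a solution may approach $\partial\Gamma$, so we also need the following known fact (cf.\ \cite{BNS}). Let $\mathbf 1 = (1,\dots,1)$.

\begin{lemma}\label{continuity}
As $\eta \downarrow 0$, we have $\gamma(\lambda + \eta\mathbf 1) \to \gamma(\lambda)$ uniformly on bounded subsets of $\Gamma\cap[0,\infty)^n$.
\end{lemma}
\begin{proof}
On $[0,\infty)^n$ put $\gamma_0(\lambda) = \inf_{\eta>0}\gamma(\lambda + \eta\mathbf 1)$. This function is upper semicontinuous, monotone and one-homogeneous, and it agrees with $\gamma$ at points of $\Gamma$. If $\lambda^{(j)} \to \lambda$ in $[0,\infty)^n$ and $0 < c < 1$, then $\lambda^{(j)} \geq c\lambda$ componentwise for large $j$, so $\liminf\gamma_0(\lambda^{(j)}) \geq c\gamma_0(\lambda)$. Hence $\gamma_0$ is continuous, and thus uniformly continuous on bounded sets.
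\end{proof}

\section{Evolution of the distance from an exterior point}

Let $F$ be as in Theorem~\ref{main}. We may assume $M$ is connected. In an orthonormal frame, set
\[\Delta_\gamma = \dot\gamma^{ij}\nabla_i\nabla_j, \qquad |A|_\gamma^2 = \dot\gamma^{ij}A_{ik}A_{kj}, \qquad L = \partial_t - \Delta_\gamma - |A|_\gamma^2.\]
By \eqref{bounds} there is a constant $K > 0$ which bounds each of $|A|$, $G$, $2G|A|$, $|A|_\gamma^2$ and $\sum_i\dot\gamma^i$. The standard variation formulae are $\partial_t g = -2GA$, $\partial_t\nu = \nabla G$ and, for the Weingarten map, $\partial_t A = \nabla^2G + GA^2$. We also have $\nabla_i\nabla_jF = -A_{ij}\nu$ and, by the Codazzi equation, $\nabla_i\nabla_j\nu = \nabla A_{ij} - A^2_{ij}\nu$. Contracting with $\dot\gamma^{ij}$ gives
\begin{equation}\label{evolution}
(\partial_t - \Delta_\gamma)F = 0, \qquad L\nu = 0, \qquad LG = 0.
\end{equation}

Since $F$ is only an immersion, we define the distance from a point $p$ by following its foot point in time.

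\begin{lemma}\label{foot}
Let $(x,t) \in M\times[0,T]$ and $\rho > 0$, and put $p = F(x,t) + \rho\nu(x,t)$. The solution $(y(s),r(s))$ of
\begin{equation}\label{ode}
y' = -(A + r^{-1}I)^{-1}\nabla G(y,s), \qquad r' = G(y,s), \qquad (y(t),r(t)) = (x,\rho)
\end{equation}
exists for all $s \in [t,T]$, and satisfies $F(y,s) + r\nu(y,s) = p$.
\end{lemma}
\begin{proof}
The $s$-derivative of $F(y,s) + r\nu(y,s)$ is $(I + rA)y' + r\nabla G + (r' - G)\nu = 0$, which proves the last claim. Also $\rho \leq r \leq \rho + KT$. It remains to show that, if the solution is defined on $[t,s_*)$, then $y$ stays in a compact set. When $\nabla G$ is bounded, as it is in \cite{Lyn}, this is immediate from $|y'| \leq r|\nabla G|$.

In general, fix $s_1 \in [t,s_*)$, and put $r_1 = r(s_1)$ and $\delta = 1/(2K)$. Working at time $s_1$, let $c(\ell)$, $0 \leq \ell \leq \delta$, be a unit-speed geodesic issuing from $y(s_1)$. The normal turns by less than a right angle along $c$, so $\langle p - F(c),\nu(c)\rangle \geq -\ell$. Thus $f = |p - F(c)|^2$ satisfies $f(0) = r_1^2$, $f'(0) = 0$ and
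\[f'' = 2 + 2A(c',c')\langle p - F(c),\nu(c)\rangle \geq 1.\]
It follows that $|p - F(\cdot,s_1)|^2 \geq r_1^2 + \delta^2/2$ at all points whose $g(s_1)$-distance from $y(s_1)$ is $\delta$. On the other hand, $G \leq K$ gives
\[|p - F(y(s),s_1)| \leq r_1 + 2K(s - s_1), \qquad s_1 \leq s < s_*.\]
If $s_1$ is close enough to $s_*$, then $y(s)$ cannot reach distance $\delta$ from $y(s_1)$. So it stays in a compact ball.
\end{proof}

Fix $a > 1$. For $x \in M$, $0 \leq t \leq T/a^2$ and $\rho > 0$, define
\begin{equation}\label{def u}
u(x,t,\rho) := r(a^2t) - \rho = \int_t^{a^2t}G(y(s),s)\,ds.
\end{equation}
This function is smooth, vanishes at $t = 0$, and satisfies $0 \leq u \leq KT$. For the rest of this section $r$ stands for $r(a^2t) = \rho + u$. A bar indicates evaluation at $(y(a^2t),a^2t)$, and unbarred quantities are evaluated at $(x,t)$. Let $\theta$ be the angle between $\nu$ and $\bar\nu$, and let $P$ be the orthogonal projection onto $\bar\nu^\perp$.

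Because $A \geq 0$, the equation $p = F(y,s) + r\nu(y,s)$ can be solved locally for $y$ and $r > 0$ as smooth functions of $(p,s)$. Write $r = d(p,s)$ for the local solution through the barred point. Then, locally,
\begin{equation}\label{local}
u(x,t,\rho) = d\big(F(x,t) + \rho\nu(x,t),\,a^2t\big) - \rho.
\end{equation}
Differentiating $p = F + r\nu$ and taking normal and tangential parts gives the usual formulae for a distance function:
\begin{equation}\label{distance}
\partial_sd = \bar G, \qquad Dd = \bar\nu, \qquad D^2d(X,X) = \big\langle \bar A(I + r\bar A)^{-1}PX, PX\big\rangle \geq 0.
\end{equation}

\begin{lemma}\label{angle}
The function $u$ is nonincreasing in $\rho$, and $1 - \cos\theta \leq KT/\rho$.
\end{lemma}
\begin{proof}
By \eqref{local} and \eqref{distance}, $\partial_\rho u = \cos\theta - 1 \leq 0$ and $\partial_\rho^2u = D^2d(\nu,\nu) \geq 0$. A convex function on $(0,\infty)$ with values in $[0,KT]$ satisfies $-\rho\,\partial_\rho u \leq KT$.
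\end{proof}

We come to the main computation.

\begin{proposition}\label{supersolution}
Put $\rho(t) = Re^{-Kt}$ and $U(x,t) = u(x,t,\rho(t))$. Given $\varepsilon > 0$, for all sufficiently large $R$ we have
\[LU \geq 2(a-1)G - \varepsilon \qquad \text{on } M\times(0,T/a^2].\]
\end{proposition}
\begin{proof}
Let $p = F + \rho\nu$, and choose an orthonormal basis $e_i$ of principal directions at $(x,t)$. By \eqref{evolution},
\[(\partial_t - \Delta_\gamma)p = -\rho(K - |A|_\gamma^2)\nu, \qquad \nabla_ip = (1 + \rho\lambda_i)e_i.\]
Applying the chain rule to \eqref{local} therefore gives
\[(\partial_t - \Delta_\gamma)U = a^2\bar G + K\rho - \rho(K - |A|_\gamma^2)\cos\theta - \sum_i\dot\gamma^i(1 + \rho\lambda_i)^2D^2d(e_i,e_i).\]
Since $|A|_\gamma^2 \leq K$, the second and third terms on the right add up to at least $\rho|A|_\gamma^2$.

For large $R$, Lemma~\ref{angle} gives $\cos\theta > 0$. Then $P$ restricts to an isomorphism $\nu^\perp \to \bar\nu^\perp$ with singular values in $[\cos\theta,1]$. Define a positive-definite map $B$ on $\nu^\perp$ by
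\[B^{-1} = \frac{\rho^2}{r^2}\,P^*(\bar A + r^{-1}I)^{-1}P.\]
From \eqref{distance} and the identity $\bar A(I + r\bar A)^{-1} = r^{-1}I - r^{-2}(\bar A + r^{-1}I)^{-1}$ we obtain
\[D^2d(e_i,e_i) \leq r^{-1} - \rho^{-2}(B^{-1})_{ii}.\]
Using $r \geq \rho$ and $1 + \rho\lambda_i \geq \rho\lambda_i \geq 0$, it follows that
\[\sum_i\dot\gamma^i(1 + \rho\lambda_i)^2D^2d(e_i,e_i) \leq \frac{K}{r} + 2G + \frac{\rho^2}{r}|A|_\gamma^2 - \sum_i\dot\gamma^i\lambda_i^2(B^{-1})_{ii}.\]
We insert this above, note that $\rho - \rho^2/r = U - U^2/r$, and apply Lemma~\ref{tangent}. The result is
\begin{equation}\label{error}
LU \geq 2(a-1)G - a^2\big(\gamma(B) - \bar G\big) - \frac{K(1 + U^2)}{r}.
\end{equation}

By the min-max principle, the $i$-th eigenvalue of $B$ is at most $(r/(\rho\cos\theta))^2(\bar\lambda_i + r^{-1})$. Hence
\[\gamma(B) \leq \Big(\frac{r}{\rho\cos\theta}\Big)^2\gamma(\bar\lambda + r^{-1}\mathbf 1).\]
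As $R \to \infty$ we have $r \to \infty$, $r/\rho \to 1$ and $\cos\theta \to 1$, all uniformly in $(x,t)$. Since $|\bar\lambda| \leq K$, Lemma~\ref{continuity} shows that $\gamma(B) \leq \bar G + o(1)$ uniformly. As $U$ is bounded, the claim follows from \eqref{error}.
\end{proof}

\section{The maximum principle and the Harnack inequality}

We use the ordinary weak maximum principle for bounded functions. We include its proof to make clear that no bounds on derivatives of $A$ are involved.

\begin{lemma}\label{maximum}
Let $T' \leq T$ and $\varepsilon > 0$. If $v$ is smooth and bounded on $M\times[0,T']$, vanishes at $t = 0$, and satisfies $Lv \geq -\varepsilon$ for $t > 0$, then $v \geq -\varepsilon Te^{KT}$.
\end{lemma}
\begin{proof}
The function $w = e^{-Kt}v$ satisfies $(\partial_t - \Delta_\gamma)w \geq -\varepsilon$ wherever $w < 0$. Fix $o \in M$ and put $\psi = e^{Kt}\dist_{g(t)}(o,\cdot)^2$. This is continuous and proper, and it is nondecreasing in $t$ because $\partial_tg \geq -Kg$. By the Gauss equation $g(t)$ has nonnegative sectional curvature, so Hessian comparison gives $\nabla^2\psi \leq 2e^{KT}g$ in the barrier sense.

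Let $\delta > 0$ and $N = 3Ke^{KT}$. If $w + \varepsilon t + \delta(\psi + Nt)$ is negative somewhere, then it attains a negative minimum at a positive time. At that point $w < 0$, $\partial_tw \leq -\varepsilon - \delta N$ and $\Delta_\gamma w \geq -2\delta Ke^{KT}$. This gives $(\partial_t - \Delta_\gamma)w < -\varepsilon$, a contradiction. Letting $\delta \to 0$, we find $w \geq -\varepsilon t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{evolution} we have $L(tG) = G$. Given $a > 1$ and $\varepsilon > 0$, Proposition~\ref{supersolution} therefore lets us apply Lemma~\ref{maximum} to $v = U - 2(a-1)tG$ once $R$ is large. Fix any $\rho > 0$, and take $R$ so large that also $Re^{-KT} \geq \rho$. By the monotonicity in Lemma~\ref{angle},
\[u(x,t,\rho) \geq U(x,t) \geq 2(a-1)tG(x,t) - \varepsilon Te^{KT}.\]
Since $\varepsilon$ is arbitrary, \eqref{finite} holds for all $\rho > 0$, $a > 1$ and $0 \leq t \leq T/a^2$.

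Now fix $x \in M$, $0 < t < T$ and $\rho > 0$. Let $\varphi(s) = G(y(s),s)$ along the solution of \eqref{ode}, which does not depend on $a$. By \eqref{def u}, inequality \eqref{finite} says that
\[\int_t^{a^2t}\varphi(s)\,ds - 2(a-1)t\varphi(t) \geq 0, \qquad 1 \leq a \leq \sqrt{T/t}.\]
The left-hand side and its first derivative in $a$ vanish at $a = 1$. So its second derivative there, which is $2t\varphi(t) + 4t^2\varphi'(t)$, is nonnegative. In view of \eqref{ode}, this reads
\[\partial_tG - \big\langle(A + \rho^{-1}I)^{-1}\nabla G,\nabla G\big\rangle + \frac{G}{2t} \geq 0.\]
Completing the square, we obtain for every $V \in T_xM$
\[\partial_tG + 2\langle\nabla G,V\rangle + A(V,V) + \frac{|V|^2}{\rho} + \frac{G}{2t} \geq 0.\]
Letting $\rho \to \infty$ gives \eqref{harnack} for $t < T$. The case $t = T$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ancient}]
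On $[-T,0]$, the vectors $\lambda/H$ lie in a compact set of nonnegative vectors with fewer than $k$ zero entries, and hence in a compact subset of $\Gamma$. On this set $\dot\gamma^i$ is bounded and $\gamma$ has a positive lower bound. By homogeneity and the bound on $G$, \eqref{bounds} holds on $[-T,0]$. Theorem~\ref{main} gives \eqref{harnack} with $t + T$ in place of $t$ in the last term, and we let $T \to \infty$.
\end{proof}

\end{document}
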